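# Equilibria of Users of Learning Agents: A Proof Without Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolumbus and Nisan studied users who may misreport their payoffs to the regret-minimizing agents that play for them. They showed that in 2×2 opposing-interests games the users' equilibrium is essentially unique and pays exactly the truthful utilities. Their proof computes both sets of utilities and compares them. We prove the full theorem without computing any equilibrium or utility, by comparing an equilibrium declaration with the truth. We also give a short treatment of their Cournot results. One clause of their Cournot theorem is false as stated, and we give counterexamples and a corrected version.

## 1 Introduction

Consider two people who each hand a repeated game over to a learning algorithm. Each tells his algorithm what the outcomes are worth to him, and the algorithms then play. A false report changes what one's own algorithm does, and hence what the other algorithm learns. The reports are therefore moves in a game of their own, which Kolumbus and Nisan [7] call the *meta-game*.

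Their sharpest result, which we take as the main theorem of [7], concerns games such as matching pennies. Here users typically gain by lying, and the equilibrium of the meta-game typically differs from truthful play. Yet it gives both users exactly their truthful utilities [7, Theorem 4]. The original proof first excludes declarations with a dominant action. It then expands the utilities in the eight payoff entries, solves the first-order conditions, and substitutes the solution. Finally it evaluates the truthful equilibrium and finds the same two rational functions. **Can one see that the utilities agree without computing them?**

One can, in two steps. First, honesty guarantees a user his truthful utility whatever the other declares. Every pure outcome gives someone less than this, so in equilibrium both agents mix. Second, a user's utility is then affine in a single number that he picks from an open interval. If any choice is optimal, all are, including the truthful one.

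This argument proves the theorem in the stronger form given in Appendix D of [7], and it also shows that an equilibrium exists. From [7] we keep the model and the observation that each user controls the mixing probability of the *other* agent. No result of [7] is used in our proofs.

We also treat the other equilibrium theorem of [7], on Cournot competition. A single pair of inequalities yields its valid conclusions. The remaining class in [7], dominance-solvable games, already has a one-step proof, and we add nothing to it.

## 2 The Meta-Game Model

Each of two users has a true utility function $u_i$ and a set of possible *declarations*, which includes the truth. Each agent minimizes regret with respect to the utility declared to it. Users evaluate the long-run average play by their true utilities.

In a finite game, the empirical play of such agents approaches the set of *coarse correlated equilibria* (CCE) of the declared game [6]. These are the distributions over action profiles under which no agent gains by switching to a fixed action. As in [7], we study the limit meta-game, in which the outcome is the unique CCE of the declared game. For Cournot games the outcome is taken to be the declared game's unique Nash equilibrium, again as in [7], on the basis of [4].

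An *equilibrium* of the meta-game is a pair of declarations from which neither user gains by deviating. The meta-game is *manipulation-free* if the truthful pair is an equilibrium. A user's *truthful utility* is what he gets when both declare the truth. All proofs appear in the appendices.

## 3 Opposing-Interests Games

The row player chooses top or bottom, and the column player chooses left or right. We write $u_i(p,q)$ for the expected utility when top has probability $p$ and, independently, left has probability $q$.

The game has *opposing interests* if the row player strictly prefers each cell of one diagonal to each cell of the other, and the column player has the reverse preference. Relabeling the columns if needed, we let the row player prefer the main diagonal. Thus every cell is *winning* for one player and *losing* for the other.

A declaration is a 2×2 table of payoffs. We allow the same parameter spaces as [7].

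**Definition 1.** A user's parameter space is *natural* if:

1. every declaration either has the same strict best replies to pure actions as the truth, or has a strictly dominant action;
2. for every $t\in(0,1)$, some declaration makes his agent indifferent when the opponent plays its first action with probability $t$.

A declaration of the first kind has exactly one indifference probability $t\in(0,1)$, and we call it a *threshold* $t$. A declaration of the second kind has none, and we call it *dominant*. So the truth is a threshold, and every threshold is available. For instance, letting a user vary one entry of his table, barring ties, gives a natural space: one of his two payoff differences stays fixed, and the other takes every nonzero value.

In the example of [7],
$$u_1=5pq-2p-2q+1,\qquad u_2=-6pq+2p+4q-1 .$$
The truthful outcome is $(p,q)=(2/3,\,2/5)$. If the row user declares threshold $t$ against an honest opponent, the outcome is $(2/3,\,t)$ and he earns $(4t-1)/3$. Lying pays, but a larger lie always pays more, so no threshold is a best reply. He has a best threshold only when this line is flat, and then lying earns nothing. This is the mechanism behind the theorem.

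**Theorem 1** ([7, Theorem 4 and its restatement]). *Consider a 2×2 opposing-interests game with natural parameter spaces. The meta-game has an equilibrium. There is a unique pair $(\tilde p,\tilde q)\in(0,1)^2$ that every equilibrium induces as the unique Nash equilibrium of the agents' game. In every equilibrium, both users receive their truthful utilities.*

The proof identifies $\tilde p$ as the mixture that gives the row user the same true utility in both columns, and $\tilde q$ likewise. In other words, $(\tilde p,\tilde q)$ is the Nash equilibrium of the game with $u_1$ and $u_2$ exchanged. This gives the characterization of truthfulness.

**Corollary 1** ([7, Theorem 5]). *Such a meta-game is manipulation-free if and only if exchanging the two utility functions leaves the Nash equilibrium of the underlying game unchanged.*

## 4 Cournot Competition Games

Two firms produce quantities $q_1,q_2\ge0$ and sell at price $P=a-b(q_1+q_2)$, where $a,b>0$. Rescaling quantities, we set $b=1$. User $i$ has unit cost $c_i\in[0,a]$, earns $q_i(P-c_i)$, and declares a cost $x_i\in[0,a]$. We write $j$ for his rival and $z^+=\max\{z,0\}$. The agents' best-reply conditions make the outcome the unique solution of
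$$q_i=(P-x_i)^+\quad(i=1,2),\qquad P+q_1+q_2=a. \tag{1}$$

Theorem 2 of [7] makes three assertions. Total output is at least its truthful level. If both firms produce, neither earns more than its truthful utility. A sole producer earns at least its truthful utility. The last two can fail, as these examples with $a=30$ show.

| Costs | Truthful price | Truthful utilities | Equilibrium declarations | Price | Quantities | Utilities |
|---|---|---|---|---|---|---|
| $(13,17)$ | $20$ | $(49,9)$ | $(8,16)$ | $18$ | $(10,2)$ | $(50,2)$ |
| $(9,18)$ | $19$ | $(100,1)$ | $(2,16)$ | $16$ | $(14,0)$ | $(98,0)$ |

In the first row both firms produce and the efficient firm gains, an effect known from the delegation literature [3]. In the second row the excluded firm under-reports at no cost to itself, and the sole producer loses. The proof in [7] does not consider equilibria of this second kind. Both rows are verified in Appendix B. The following version holds.

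**Theorem 2.** *In every equilibrium of the Cournot meta-game:*

1. *Total output is at least its truthful level, and the price is at most its truthful level.*
2. *Some user earns at most his truthful utility. If $c_1=c_2$ and both produce, this holds for both users.*
3. *If $x_j\ge c_j$, then user $i$ earns at least his truthful utility. In particular, a sole producer does not lose unless his rival under-reports.*

We also recover the parameter regions and the truthfulness criterion of [7].

**Proposition 1.** *Let $c_1\le c_2$, and suppose that both firms produce under truthful declarations.*

1. *If $\min\{2c_2,\,3c_2-2c_1\}<a$, there is a unique equilibrium. Both firms produce in it, and each user with a positive cost under-reports.*
2. *Otherwise, firm 2 produces nothing in every equilibrium, and $(2c_2-a,\,c_2)$ is an equilibrium. In it, user 1 under-reports, produces more than the truthful total, and earns more than his truthful utility.*

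**Theorem 3** ([7, Theorem 3]). *The Cournot meta-game is manipulation-free if and only if $c_1=c_2=0$ or some firm produces nothing under truthful declarations.*

## 5 Further Related Work

The closest work is [7], and we know of no other proof of Theorem 1. The same authors apply the model to auctions in [8].

The strategies $\tilde p$ and $\tilde q$ are the players' maximin strategies. That maximin and Nash payoffs can coincide in completely mixed games goes back at least to Aumann and Maschler [1]; see Pruzhansky [9] for general conditions. Our last step uses the indifference reasoning behind that coincidence, applied to the users. Uniqueness of the CCE in games of matching-pennies type is also known [2]; see [10] for a recent account. We reprove it only to be self-contained.

The Cournot meta-game is essentially the strategic delegation game of Vickers [12], Fershtman and Judd [5], and Sklivas [11], with declared costs restricted to be nonnegative. We borrow from that literature the view that a user picks a point on the rival agent's reaction curve. Colombo [3] showed that with asymmetric costs the efficient firm can gain from delegation. Our first counterexample is an instance of his observation.

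## 6 Conclusion

In opposing-interests games, the equality of equilibrium and truthful utilities needs no algebra. Honesty sets a floor that no pure outcome meets for both users, and among mixed outcomes a profitable lie can always be improved by exaggerating it. In Cournot games the user's objective is strictly concave rather than affine, so a lie can be both optimal and profitable.

## Appendix A: Opposing-Interests Games

We first record the standard description of the agents' outcome, which [7] obtains by citation.

**Lemma 1.** *If the row user declares threshold $q$ and the column user declares threshold $p$, the unique CCE is the product distribution $(p,q)$. If some declaration is dominant, the unique CCE is a single cell, in which each agent plays its declared best reply.*

*Proof.* An agent with a strictly dominant action plays it with probability one in any CCE. The other agent must then play its unique best reply.

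For two thresholds, the CCE conditions on a distribution $\mu$ over the four cells are
$$(1-q)\mu_{TL}\ge q\mu_{TR},\quad (1-p)\mu_{TR}\ge p\mu_{BR},\quad q\mu_{BR}\ge(1-q)\mu_{BL},\quad p\mu_{BL}\ge(1-p)\mu_{TL}.$$
Let $r$ be the cellwise ratio of $\mu$ to the product distribution $(p,q)$. The conditions read $r_{TL}\ge r_{TR}\ge r_{BR}\ge r_{BL}\ge r_{TL}$. They hold exactly when $r$ is constant, that is, when $\mu$ is the product distribution. ∎

*Proof (Theorem 1).* We argue for the row user; the column user is symmetric. Let $v_1,v_2$ be the truthful utilities, and let $q^*$ be the row user's true threshold. Both rows pay the same against $q^*$, so
$$u_1(p,q^*)=v_1\quad\text{for every }p. \tag{2}$$
Taking $p=0$ and $p=1$ shows that, in each row, $v_1$ lies strictly between the losing and the winning payoff. By Lemma 1, the truth earns $v_1$ against any threshold and a winning cell against any dominant declaration. So the truth guarantees at least $v_1$.

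**Utilities.** In an equilibrium, each user $i$ therefore gets at least $v_i$. This rules out a single cell as the outcome, since every cell is losing for someone. Hence both users declare thresholds, and the outcome is some $(p,q)\in(0,1)^2$. The row user can replace $q$ by any $t\in(0,1)$. The affine function $t\mapsto u_1(p,t)$ thus has an interior maximum, so it is constant. By (2),
$$u_1(p,q)=u_1(p,q^*)=v_1 .$$

**Uniqueness.** Constancy means that $u_1(p,1)-u_1(p,0)=0$. This difference is affine in $p$, negative at $p=0$, and positive at $p=1$. So $p$ is its unique root $\tilde p\in(0,1)$, and likewise $q=\tilde q$. By Lemma 1, $(\tilde p,\tilde q)$ is the only CCE of the declared game, and hence its only Nash equilibrium.

**Existence.** Let the users declare the thresholds that induce $(\tilde p,\tilde q)$. Every threshold of the row user pays $v_1$, since $u_1(\tilde p,\cdot)$ is constant. A dominant declaration pays less, since the column agent's best reply puts him in a losing cell. So no deviation is profitable. ∎

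*Proof (Corollary 1).* By the last two paragraphs, a pair of thresholds is an equilibrium exactly when it induces $(\tilde p,\tilde q)$. Apply this to the truthful pair. ∎

## Appendix B: Cournot Competition Games

Stars denote truthful values. Fix $x_j$. If agent $i$ produces $q$, then (1) gives $P+(P-x_j)^+=a-q$, so the price is
$$\pi(q)=\min\Big\{a-q,\ \frac{a+x_j-q}{2}\Big\}.$$
User $i$ can induce exactly the quantities with $0\le q\le\pi(q)$. The upper bound is forced by $x_i\ge0$, and any such $q$ is induced by declaring $\pi(q)-q$.

His utility $q(\pi(q)-c_i)$ is the minimum of two strictly concave parabolas, so it is strictly concave. Its one-sided derivatives are $P-c_i-sq$. Here $s=1/2$ to the left of the kink $q=a-x_j$, where the rival produces, and $s=1$ to its right. Put
$$f_i(P)=\min\{P,\ 2(P-c_i)^+\}.$$

**Lemma 2.** *If user $i$ is best-replying, then*
$$(P-c_i)^+\le q_i\le f_i(P).$$
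*If his rival produces, he is best-replying if and only if $q_i=f_i(P)$.*

*Proof.* If $q_i<P-c_i$, he can raise $q_i$, and the right derivative is positive. If $q_i>2(P-c_i)^+$, he can lower $q_i$, and the left derivative is negative. Also $q_i\le P$ always.

If the rival produces, the derivative is $P-c_i-q_i/2$. By concavity, $q_i$ is optimal exactly when the derivative is zero, or it is positive and $q_i=P$, or it is negative and $q_i=0$. This is the condition $q_i=f_i(P)$. ∎

*Proof (Theorem 2).* For part 1, Lemma 2 gives $a\ge P+(P-c_1)^++(P-c_2)^+$. The right side is strictly increasing in $P$ and equals $a$ at $P^*$. Hence $P\le P^*$.

For part 2, part 1 gives some $j$ with $q_j\ge q_j^*$. Listing user $i$'s own quantity first,
$$u_i(q_i,q_j)\le u_i(q_i,q_j^*)\le u_i(q_i^*,q_j^*).$$
If the costs are equal and both produce, then $q_1=q_2$ by Lemma 2, so this applies to both users.

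For part 3, $\pi$ is nondecreasing in $x_j$, so $x_j\ge c_j$ gives $\pi(q_i^*)\ge P^*\ge q_i^*$. User $i$ can therefore induce his truthful quantity at no less than the truthful price. ∎

*Proof (Proposition 1).* The function $h(P)=P+f_1(P)+f_2(P)$ is continuous and strictly increasing, and $h(c_2)=\min\{2c_2,\,3c_2-2c_1\}$.

Suppose $h(c_2)<a$. In any equilibrium, Lemma 2 gives $h(P)\ge a$, so $P>c_2$ and both firms produce. Then $q_i=f_i(P)$, so $P$ is the unique root of $h(P)=a$, and $x_i=P-q_i=(2c_i-P)^+$. This is less than $c_i$ whenever $c_i>0$. Conversely, these declarations form an equilibrium by Lemma 2.

Suppose $h(c_2)\ge a$. If firm 2 produced in equilibrium, Lemma 2 would give $P>c_2\ge c_1$, so firm 1 would produce too. Then $a=h(P)>h(c_2)$, a contradiction.

The declarations $(2c_2-a,\,c_2)$ give $P=c_2$ and $q_1=a-c_2$. User 2 cannot obtain a price above his cost. User 1 is at the kink, with left derivative $(3c_2-2c_1-a)/2\ge0$ and right derivative $2c_2-a-c_1$. The latter is negative because $P^*=(a+c_1+c_2)/3>c_2$. So this is an equilibrium, with $x_1<c_1$ and $P<P^*$. Finally, user 1 could have induced the truthful outcome, and his unique optimum differs from it, so he earns strictly more. ∎

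*Proof (Theorem 3).* Suppose both firms produce under the truth. By Lemma 2, user $i$ is best-replying exactly when $P^*-c_i=\min\{P^*,\,2(P^*-c_i)\}$. Since $P^*>c_i$, this holds exactly when $c_i=0$.

Suppose instead that $q_j^*=0$. Then user $i$ already earns the monopoly profit, which is the most he can earn. User $j$ cannot obtain a price above $P^*\le c_j$. So neither gains by deviating. ∎

**The counterexamples.** The outcomes in the table of Section 4 solve (1). To check deviations, we use $\pi(q)\le(30+x_j-q)/2$.

- In the first row, user 1 earns at most $q(20-q)/2\le50$, and user 2 earns at most $q(4-q)/2\le2$.
- In the second row, user 1 earns at most $q(28-q)/2\le98$, and user 2 faces a price of at most $16$, below his cost of $18$.

Each user attains his bound, so both rows are equilibria.
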